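\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ess}{Ess}
\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\id}{id}

\title[The Gr\"obner basis theorem for affine Kazhdan--Lusztig ideals]{An elementary proof of the Gr\"obner basis theorem for Kazhdan--Lusztig ideals in affine type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

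\begin{document}

\begin{abstract}
Elek and Huang showed that the essential minors of a periodic matrix form a Gr\"obner basis for a Kazhdan--Lusztig ideal of the affine flag variety of type $A$. We give a short proof by linear algebra. For any nonzero polynomial on a Schubert cell, we construct a point where it does not vanish and whose ranks are bounded in terms of its lead term. Knutson's degeneration to subword complexes, an input to the original proof, follows as a consequence in these coordinates.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem 5.1]{EH}, Elek and Huang found a Gr\"obner basis of minors for the ideal of every Kazhdan--Lusztig variety in the affine flag variety of type $A$. Their theorem extends those of Woo--Yong \cite{WY} for the finite flag variety and of Knutson--Miller \cite{KM05} for matrix Schubert varieties. It also supplies local equations for positroid varieties, whose standard patches are affine Kazhdan--Lusztig varieties \cite{Sni}. The purpose of this paper is to give an elementary proof of it, for the same minors, coordinates and monomial order (Theorem~\ref{thm:main}).

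The proof in \cite{EH} has two parts. The first identifies the initial ideal with the Stanley--Reisner ideal of a subword complex. This is a theorem of Knutson \cite{Knu08,Knu09}, whose extension to the affine case is sketched in \cite{EH} using automatically reduced degenerations and the normality of Richardson varieties. The second part follows \cite{WY} in matching nonfaces of the complex with lead terms of minors. It carries an arbitrary minor through an induction by an algorithm with several cases. In finite type there are other approaches: Woo and Yong compare Hilbert series using the Kostant--Kumar recursion, Neye \cite{Ney} uses linkage, and Knutson \cite{Knu09} treats matrix Schubert varieties by Frobenius splitting. We know of no second proof in affine type.

Our proof uses none of this machinery. It rests on two statements.
\begin{itemize}
\item[(A)] Certain sets of matrix positions, which we call placements, give minors whose lead terms can be read off directly (Lemma~\ref{lem:lead}).
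\item[(B)] For any nonzero polynomial $f$ on the Schubert cell there is a point $p$ with $f(p)\ne0$ whose ranks are bounded by the placements in the variables of the lead term of $f$ (Proposition~\ref{prop:key}).
\end{itemize}
If $f$ vanishes on the Kazhdan--Lusztig variety, then $p$ violates an essential rank condition. So (B) provides a large placement, and (A) turns it into an essential minor whose lead term divides that of $f$. Statement (B) does not mention the opposite Schubert variety. Its inductive proof therefore has no essential sets, windows or minors to keep track of.

Several ideas come from earlier work. Placements generalize the antidiagonals of \cite{KM05}. The induction on the last letter of a reduced word, with its exchange of columns, is that of \cite{WY,EH}. Completing the last coordinate line to a $\mathbb{P}^1$ and looking at infinity is the idea of geometric vertex decomposition \cite{KMY,Knu08}. The row reduction with which we approach infinity is a matrix form of the factorization in \cite[Lemma A.4]{KL}. Sections~\ref{sec:ess} and~\ref{sec:eq} reprove the preparatory facts from \cite{EH} that we need, so that only the standard material of Section~\ref{sec:flags} is assumed. The new argument is in Section~\ref{sec:gb}.

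\section{Affine flags and periodic matrices}\label{sec:flags}

We keep the conventions of \cite{EH}, and refer to \cite[Chapter VII]{Kum} and \cite[Section 8.3]{BB} for background. Fix $n\ge2$. All congruences are modulo $n$.

Let $V=\CC((t^{-1}))^n$, and extend its standard basis by $e_{a+n}=te_a$. Then $V$ consists of the sums $\sum_{a\in\ZZ}\xi_ae_a$ with $\xi_a\in\CC$ and $\xi_a=0$ for $a\gg0$. Let $E_j$ be the space of vectors supported on indices $\le j$, and $E^i$ the space of vectors supported on indices $>i$. The vectors in $E^i$ have finite support. An endomorphism of $V$ over $\CC((t^{-1}))$ has a $\ZZ\times\ZZ$ matrix that is \textbf{periodic}, meaning invariant under translation by $(n,n)$. Row indices increase southward and column indices eastward.

The \textbf{affine flag variety} $Fl_0(V)$ consists of the chains $L_\bullet=gE_\bullet$, where $g\in GL_n(\CC((t^{-1})))$ and $\det g$ is a unit of $\CC[[t^{-1}]]$. Such a chain satisfies $L_{j+n}=tL_j$ and $\dim L_j/L_{j-1}=1$. For all large $k$ and all $j$ it also satisfies
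\begin{equation}\label{eq:index}
E_{j-k}\subset L_j\subset E_{j+k},\qquad \dim L_j/E_{j-k}=k.
\end{equation}

The \textbf{affine Weyl group} $W_0$ is generated by the permutations $s_\alpha$ of $\ZZ$ that exchange $b$ and $b+1$ for all $b\equiv\alpha$. It acts on $V$ by $we_b=e_{w(b)}$. If $w(b)>w(b+1)$, then $\ell(ws_b)=\ell(w)-1$. For a flag $L_\bullet$ and for $v\in W_0$, put
\[
d_L(i,j):=\dim(E^i\cap L_j),\qquad d_v(i,j):=|\{b\le j: v(b)>i\}|.
\]
Thus $d_v=d_L$ for $L_\bullet=vE_\bullet$. Bruhat order \cite[Theorem 8.3.7]{BB} and the \textbf{opposite Schubert varieties} are given by pointwise inequalities:
\begin{equation}\label{eq:bruhat}
v\le w\iff d_v\le d_w,\qquad \X_v=\{L_\bullet\in Fl_0(V): d_L\ge d_v\}.
\end{equation}

For a $2\times2$ matrix $B$, let $B_\alpha$ be the periodic matrix that has a copy of $B$ in rows and columns $b,b+1$ for each $b\equiv\alpha$, and agrees with the identity elsewhere. Given a reduced word $Q=(s_{\alpha_1},\dots,s_{\alpha_\ell})$ for $w$, set
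\[
m_\alpha(x):=\begin{bmatrix}x&1\\1&0\end{bmatrix}_\alpha,\qquad
m_Q(x_1,\dots,x_\ell):=m_{\alpha_1}(x_1)\cdots m_{\alpha_\ell}(x_\ell).
\]
The \textbf{Bott--Samelson map} $p\mapsto m_Q(p)E_\bullet$ identifies $\CC^\ell$ with the Schubert cell $\X^w_\circ$. For $v\le w$, the \textbf{Kazhdan--Lusztig variety} is $\X^w_\circ\cap\X_v$.

\section{Essential opposite Schubert conditions}\label{sec:ess}

\begin{defn}
The \textbf{diagram} and the \textbf{essential set} of $v\in W_0$ are
\begin{align*}
D(v)&:=\{(i,j): v(j)>i,\ v^{-1}(i)>j\},\\
\ess(v)&:=\{(i,j)\in D(v): v(j+1)\le i,\ v^{-1}(i+1)\le j\}.
\end{align*}
We call the elements of $D(v)$ \textbf{boxes}, and the positions $(v(j),j)$ \textbf{pivots}.
\end{defn}

The next statement is \cite[Lemma 3.7]{EH}, the affine version of a lemma of Fulton \cite[Lemma 3.10]{Ful}.

\begin{lemma}\label{lem:ess}
If $L_\bullet\in Fl_0(V)\setminus\X_v$, then $d_L(i,j)<d_v(i,j)$ for some $(i,j)\in\ess(v)$.
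\end{lemma}

\begin{proof}
Call $(i,j)$ bad if $d_L(i,j)<d_v(i,j)$. By \eqref{eq:index}, both sides equal $\max(0,j-i)$ when $|i-j|$ is large, so there are finitely many bad positions up to translation by $(n,n)$. Choose one that maximizes $2d_v(i,j)+i-j$.

A step west or south does not increase $d_L$, and a step east or north increases it by at most $1$. If $(i,j)\notin\ess(v)$, then one of the following lines applies.
\[
\begin{array}{l|l|c}
\text{condition}&\text{step to}&\text{change in }d_v\\\hline
v(j)\le i&(i,j-1)&0\\
v^{-1}(i+1)>j&(i+1,j)&0\\
v(j+1)>i&(i,j+1)&+1\\
v^{-1}(i)\le j&(i-1,j)&+1
\end{array}
\]
In each case the new position is bad and $2d_v(i,j)+i-j$ grows by $1$, a contradiction.
\end{proof}

\section{Coordinates and equations for Kazhdan--Lusztig varieties}\label{sec:eq}

\subsection{The matrix of the preferred word}

We say that $(a',b')$ is \textbf{northeast} of $(a,b)$ if the two positions differ, $a'\le a$ and $b'\ge b$. A \textbf{corner} of $D(w)$ is a box with no box northeast of it.

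Let $w\ne\id$. Among the boxes of $D(w)$ in columns $1,\dots,n$, take those in the highest row. The rightmost of these is the \textbf{preferred box}, and $\sigma=\sigma(w)$ denotes its column modulo $n$. The preferred box is a corner. Indeed, a box northeast of it would lie in a column $>n$, and would have a translate in a still higher row of columns $1,\dots,n$.

The \textbf{preferred word} $Q(w)$ is $Q(ws_\sigma)$ followed by $s_\sigma$, with $Q(\id)$ empty. The next proof shows that $ws_\sigma<w$, so this defines a reduced word. Throughout, we write
\[
\ell:=\ell(w),\quad w':=ws_\sigma,\quad Z:=m_{Q(w)}(x_1,\dots,x_\ell),\quad Z':=m_{Q(w')}(x_1,\dots,x_{\ell-1}).
\]
Part (a) below is the linear parametrization of \cite[Proposition 4.2]{EH}.

\begin{lemma}\label{lem:matrix}
The matrix $Z$ has the following properties.
\begin{enumerate}[(a)]
\item It has a $1$ at each pivot of $w$, a variable in each box of $D(w)$, and zeros elsewhere. In particular it vanishes below and to the right of each pivot. Each variable fills exactly one translation orbit of boxes.
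\item If $x_k$ occurs northeast of $x_{k'}$, then $k>k'$.
\item Let $w\ne\id$. For $b\equiv\sigma$ and $a=w'(b)$, column $b$ of $Z'$ is $e_a$, and column $b+1$ of $Z'$ vanishes in rows $\le a$. One obtains $Z$ from $Z'$ by exchanging these two columns and then writing $x_\ell$ at $(a,b)$, for every $b\equiv\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $w=\id$ being clear. Let $(a,b)$ be any translate of the preferred box. If $w(b+1)<a$ then $(w(b+1),b)\in D(w)$, and if $w(b+1)>a$ then $(a,b+1)\in D(w)$. As $(a,b)$ is a corner, we conclude that $w(b+1)=a<w(b)$, so $w'<w$. For the same reason, $D(w)$ has no box above $(a,b)$ and no box in column $b+1$.

We have $(r,s_\sigma(c))\in D(w')$ exactly when $r<w(c)$ and $s_\sigma(c)<s_\sigma(w^{-1}(r))$. The only pairs whose order $s_\sigma$ reverses are $\{b,b+1\}$ with $b\equiv\sigma$. Hence $D(w')$ arises from $D(w)$ by deleting the orbit of $(a,b)$ and applying $s_\sigma$ to the columns. By (a) for $w'$, columns $b,b+1$ of $Z'$ are therefore $(e_a,C)$, where $C$ vanishes in rows $\le a$. Right multiplication by $m_\sigma(x_\ell)$ turns them into $(x_\ell e_a+C,e_a)$. This proves (c) and (a).

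Finally, $x_\ell$ occurs only in corners. The other variables move only past columns without variables, so their relative positions do not change. This proves (b).
\end{proof}

\subsection{The essential minors}

For $p\in\CC^\ell$, let $d_p$ be the function $d_L$ of the flag $L_\bullet=Z(p)E_\bullet$. Both $Z(p)$ and its inverse preserve finite support, so
\begin{equation}\label{eq:kernel}
d_p(i,j)=\dim\{\xi\in E_j\text{ of finite support}: Z(p)\xi\in E^i\}.
\end{equation}
For $v\le w$, the \textbf{Kazhdan--Lusztig ideal} $I_{w,v}\subset\CC[x_1,\dots,x_\ell]$ is the ideal of $\X^w_\circ\cap\X_v$. It consists of the polynomials that vanish at all $p$ with $d_p\ge d_v$.

\begin{defn}
Let $l=l_w(i,j)$ be the least integer $l\ge0$ such that $w(b)\le i$ for all $b\le j-l$. Let $n_v(i,j,l)$ be the number of $b\in[j-l+1,j]$ with $v(b)\le i$. The \textbf{window} at $(i,j)$ is the submatrix of $Z$ with rows $\le i$ and columns $[j-l+1,j]$. The set $EQ_{w,v}$ of \textbf{essential minors} consists of the minors of size $n_v(i,j,l)+1$ of the window at $(i,j)$, for all $(i,j)\in\ess(v)$.
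\end{defn}

For $v\le w$ and $l=l_w(i,j)$ we have $d_v(i,j-l)\le d_w(i,j-l)=0$, and hence
\begin{equation}\label{eq:size}
n_v(i,j,l)=l-d_v(i,j).
\end{equation}

\begin{lemma}\label{lem:vanish}
If $v\le w$, then $EQ_{w,v}\subset I_{w,v}$.
\end{lemma}

\begin{proof}
Let $\xi\ne0$ lie in the space in \eqref{eq:kernel}, and let $b$ be the least index in its support. Row $w(b)$ of $Z(p)$ ends with a $1$ in column $b$, so $(Z(p)\xi)_{w(b)}=\xi_b\neq0$. Thus $w(b)>i$, and $b>j-l$ for $l=l_w(i,j)$. The space in \eqref{eq:kernel} is therefore the kernel of the window evaluated at $p$, and the window has rank $l-d_p(i,j)$. If $d_p\ge d_v$, this is at most $n_v(i,j,l)$ by \eqref{eq:size}.
\end{proof}

\section{The Gr\"obner basis theorem}\label{sec:gb}

Order monomials lexicographically with $x_1<\dots<x_\ell$, and let $\LT(f)$ be the largest monomial of $f\ne0$, taken without its coefficient.

\begin{thm}[Elek--Huang]\label{thm:main}
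For all $v\le w$ in $W_0$, the set $EQ_{w,v}$ is a Gr\"obner basis of $I_{w,v}$.
\end{thm}

We will need the lead terms of only the following minors.

\begin{defn}
A \textbf{placement} is a possibly infinite set $S$ of pivots and boxes of $w$, in distinct rows and distinct columns, such that no element of $S$ lies strictly south and strictly east of a \emph{box} of $S$. Let $Z_S$ be the submatrix of $Z$ on the rows and columns that meet $S$.
\end{defn}

Every subset of a placement is a placement, and so is every set of pivots.

\begin{lemma}\label{lem:lead}
If $S$ is a finite placement, then $\det Z_S\ne0$, and $\LT(\det Z_S)$ is the product of the entries of $Z$ at the positions in $S$. This monomial is squarefree.
\end{lemma}

\begin{proof}
We use induction on $|S|$. Let $S'$ be $S$ without its highest element. If that element is a pivot, it is the only nonzero entry in its column of $Z_S$, so $\det Z_S=\pm\det Z_{S'}$. If it is a box containing $x_k$, then all of $S'$ lies to its southwest, so it is the top right entry of $Z_S$. By Lemma~\ref{lem:matrix}(b), the other entries of $Z_S$ involve only $x_1,\dots,x_{k-1}$. Thus $\det Z_S=\pm x_k\det Z_{S'}+h$, where $\det Z_{S'}$ and $h$ lie in $\CC[x_1,\dots,x_{k-1}]$.
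\end{proof}

\begin{defn}
Let $\mu$ be a monomial. Consider the placements contained in the quadrant $\ZZ_{\le i}\times\ZZ_{\le j}$ all of whose variables divide $\mu$. Let $c_{w,\mu}(i,j)$ be the least number of columns $\le j$ missed by such a placement.
\end{defn}

Taking all pivots in the quadrant shows that $c_{w,\mu}\le d_w$. A placement for $(i,j-1)$ serves for $(i,j)$, and so does a placement for $(i,j+1)$ once any element in column $j+1$ is removed. Hence
\begin{equation}\label{eq:neighbors}
c_{w,\mu}(i,j)\le\min\bigl(c_{w,\mu}(i,j-1)+1,\ c_{w,\mu}(i,j+1)\bigr).
\end{equation}

\begin{prop}\label{prop:key}
For every nonzero $f\in\CC[x_1,\dots,x_\ell]$ there is a point $p\in\CC^\ell$ with $f(p)\ne0$ and $d_p\ge c_{w,\LT(f)}$.
\end{prop}

We first deduce the theorem and give an example.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0\ne f\in I_{w,v}$, and take $p$ as in Proposition~\ref{prop:key}. Since $f(p)\ne0$, the flag of $p$ is not in $\X_v$. By Lemma~\ref{lem:ess}, some $(i,j)\in\ess(v)$ satisfies
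\[
c_{w,\LT(f)}(i,j)\le d_p(i,j)\le d_v(i,j)-1.
\]
Put $l=l_w(i,j)$. A placement attaining $c_{w,\LT(f)}(i,j)$ meets at least $l-d_v(i,j)+1$ of the $l$ columns of the window. By \eqref{eq:size}, it has a subset $S$ of size $n_v(i,j,l)+1$ inside the window. Then $\det Z_S\in EQ_{w,v}$, and $\LT(\det Z_S)$ divides $\LT(f)$ by Lemma~\ref{lem:lead}. Together with Lemma~\ref{lem:vanish}, this proves the theorem.
\end{proof}

\begin{example}
Take $n=4$, $w=[-5,5,0,10]$ and $v=[-1,1,6,4]$, as in \cite[Example 4.7]{EH}; the brackets list the values at $1,\dots,4$. At $(3,4)\in\ess(v)$ we have $l=5$ and $d_v(3,4)=2$, so the essential minors have size $4$. The nonzero rows of the window are
\[
\begin{array}{r|ccccc}
&0&1&2&3&4\\\hline
-5&x_{11}&\boxed{1}&0&0&0\\
-1&x_8&0&x_9&x_{10}&\boxed{x_{11}}\\
0&x_6&0&x_7&\boxed{1}&0\\
3&x_3&0&\boxed{x_5}&0&x_8
\end{array}
\]
The marked positions form a placement. Its minor is $-x_{11}x_5-x_{10}x_8x_7+x_9x_8$, with lead term $x_{11}x_5$.
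\end{example}

The inductive step for Proposition~\ref{prop:key} consists of three lemmas. In all of them $w\ne\id$, and we write
\[
f=x_\ell^{\,r}g+(\text{terms of lower degree in }x_\ell),\qquad 0\ne g\in\CC[x_1,\dots,x_{\ell-1}].
\]
Put $\mu'=\LT(g)$ and $\mu=\LT(f)=x_\ell^{\,r}\mu'$. For $p'\in\CC^{\ell-1}$, the function $d_{p'}$ refers to the flag $Z'(p')E_\bullet$.

\begin{lemma}\label{lem:transfer}
If $j\not\equiv\sigma$ or $r>0$, then $c_{w,\mu}(i,j)\le c_{w',\mu'}(i,j)$.
\end{lemma}

\begin{proof}
Let $S'$ attain $c_{w',\mu'}(i,j)$, and put $S=\{(a,s_\sigma(b)):(a,b)\in S'\}$. By Lemma~\ref{lem:matrix}(c), the entries of $Z$ on $S$ are those of $Z'$ on $S'$. Two elements of $S'$ change their left-to-right order only if they lie in columns $b,b+1$ with $b\equiv\sigma$. By the same lemma, the one in column $b$ is then the higher, so it ends up northeast of the other. Hence $S$ is a placement.

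This placement lies in the quadrant and misses as many columns $\le j$ as $S'$ does, unless $j\equiv\sigma$ and $S'$ meets column $j$. In that case $r>0$, and $S$ contains a pivot $(a,j+1)$ whose left neighbor $(a,j)$ holds $x_\ell$. Replace $(a,j+1)$ by $(a,j)$. All other elements lie in columns $<j$, so the result is still a placement, and it has the required properties.
\end{proof}

\begin{lemma}\label{lem:infinity}
If $g(p')\ne0$, then there is $p\in\CC^\ell$ with $f(p)\ne0$ and $d_p=d_{p'}$.
\end{lemma}

\begin{proof}
Over $\CC[\eps]$, form the periodic matrix
\[
A:=Z'(p')\begin{bmatrix}1&0\\-\eps&1\end{bmatrix}_\sigma .
\]
Its columns have finite support. We have only added multiples of columns to columns on their left, so each row of $A$ still ends with a $1$ at a pivot of $w'$.

Reduce each row $a$ as follows. Run through the columns $b<w'^{-1}(a)$ from right to left, and whenever $w'(b)<a$, clear the entry in column $b$ by subtracting a multiple of row $w'(b)$ of $A$. This step does not affect the columns to the right of $b$, so each entry changes only finitely often. The result is $NA$, with $N$ lower unitriangular over $\CC[\eps]$. It is periodic, has $1$'s at the pivots, and is otherwise supported on $D(w')$. By Lemma~\ref{lem:matrix}(a), $NA=Z'(q(\eps))$ for some $q(\eps)\in\CC[\eps]^{\ell-1}$. At $\eps=0$ there is nothing to clear, so $q(0)=p'$.

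For $\eps\in\CC^\times$, put $p(\eps):=(q(\eps),\eps^{-1})$. Then
\[
Z(p(\eps))=N\,Z'(p')\,T,\qquad
T:=\begin{bmatrix}1&0\\-\eps&1\end{bmatrix}_\sigma
\begin{bmatrix}\eps^{-1}&1\\1&0\end{bmatrix}_\sigma
=\begin{bmatrix}\eps^{-1}&1\\0&-\eps\end{bmatrix}_\sigma .
\]
The matrix $T$ acts bijectively on the finitely supported vectors in each $E_j$, and $N$ preserves the position of the highest nonzero entry of a finitely supported vector. So $d_{p(\eps)}=d_{p'}$ by \eqref{eq:kernel}. Finally, $\eps^rf(p(\eps))$ is a polynomial in $\eps$ with constant term $g(p')\ne0$. Hence $f(p(\eps))\ne0$ for some $\eps\in\CC^\times$.
\end{proof}

\begin{lemma}\label{lem:line}
If $g(p')\ne0$ and $r=0$, then there is $p\in\CC^\ell$ with $f(p)\ne0$ and
\begin{equation}\label{eq:min}
d_p(i,j)=\begin{cases}
d_{p'}(i,j)&\text{if }j\not\equiv\sigma,\\
\min\bigl(d_{p'}(i,j-1)+1,\ d_{p'}(i,j+1)\bigr)&\text{if }j\equiv\sigma.
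\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $L'_\bullet=Z'(p')E_\bullet$ and fix $b\equiv\sigma$. Let $H_i$ be the image of $E^i\cap L'_{b+1}$ in the plane $L'_{b+1}/L'_{b-1}$. The $H_i$ are nested, so some line $\Lambda$ lies in every nonzero $H_i$. Let $L_\bullet$ be the flag with $L_j=L'_j$ for $j\not\equiv\sigma$ and $L_b/L'_{b-1}=\Lambda$. Then
\begin{align*}
d_L(i,b)&=d_{p'}(i,b-1)+\min(1,\dim H_i),\\
d_{p'}(i,b+1)&=d_{p'}(i,b-1)+\dim H_i .
\end{align*}
By periodicity, $d_L$ is the right side of \eqref{eq:min}.

The matrix $m_\sigma(x)$ fixes $E_j$ for $j\not\equiv\sigma$ and sends $E_b$ to $E_{b-1}+\CC(xe_b+e_{b+1})$. So either $L_\bullet$ is the flag of a point $p=(p',x)$, or $L_\bullet=L'_\bullet$. In the first case $f(p)=g(p')\ne0$. In the second case Lemma~\ref{lem:infinity} supplies $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We use induction on $\ell$. If $w=\id$, then $f$ is a nonzero constant, and the unique point has $d_p=d_{\id}\ge c_{\id,1}$. Otherwise, induction gives $p'$ with $g(p')\ne0$ and $d_{p'}\ge c_{w',\mu'}$.

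\textbf{Case $r>0$.} Take $p$ from Lemma~\ref{lem:infinity}. Then $d_p=d_{p'}\ge c_{w',\mu'}\ge c_{w,\mu}$ by Lemma~\ref{lem:transfer}.

\textbf{Case $r=0$.} Take $p$ from Lemma~\ref{lem:line}. The same chain of inequalities holds in the columns $j\not\equiv\sigma$. If $j\equiv\sigma$, then $j\pm1\not\equiv\sigma$, so \eqref{eq:min} and \eqref{eq:neighbors} give
\[
d_p(i,j)\ge\min\bigl(c_{w,\mu}(i,j-1)+1,\ c_{w,\mu}(i,j+1)\bigr)\ge c_{w,\mu}(i,j).\qedhere
\]
\end{proof}

\begin{rmk}
The proof also yields Knutson's description of $\init I_{w,v}$ for the word $Q(w)$. If $d_{p'}=d_u$ for some $u\in W_0$, then the right side of \eqref{eq:min} is $d_{u'}$, where $u'$ is the longer of $u$ and $us_\sigma$. By induction, the point constructed above has $d_p=d_{u(\mu)}$, where $u(\mu)$ is the Demazure product of the letters of $Q(w)$ in the positions $k$ with $x_k\nmid\mu$. So $\mu\in\init I_{w,v}$ implies $u(\mu)\not\ge v$. Conversely, suppose $u(\mu)\not\ge v$. Then the point constructed for $f=\mu$ lies outside $\X_v$, and the proof of Theorem~\ref{thm:main} gives an essential minor whose lead term divides $\mu$. Thus $\init I_{w,v}$ is spanned by the monomials $\mu$ with $u(\mu)\not\ge v$. This is the Stanley--Reisner ideal of the subword complex $\Delta(Q(w),v)$ of \cite{KM04}.
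\end{rmk}

\begin{rmk}
We used nothing about the preferred box except that it is a corner. Theorem~\ref{thm:main} therefore holds for every reduced word obtained by choosing an arbitrary corner at each step. For $w\in S_n$, one may always choose the top box of the last nonempty column among $1,\dots,n$. After reversing the order of the rows, this gives the theorem of Woo and Yong \cite{WY} over $\CC$.
\end{rmk}

\end{document}
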